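\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Uc}{\mathscr{U}}
\newcommand{\vol}{\mathrm{vol}}

\title[Monge-Amp\`ere equation and generic submanifolds]{A short proof of H\"older regularity for the Monge-Amp\`ere equation with measures on generic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Vu says that, on a compact K\"ahler manifold, a probability measure with compactly supported $L^p$ density, $p>1$, on a generic $\mathcal C^3$ submanifold is the Monge-Amp\`ere measure of a H\"older continuous function. We replace the analytic discs and the interpolation theory of the original proof by one explicit family of potentials and one integration by parts. The argument applies to $\mathcal C^2$ submanifolds and improves the H\"older exponent of the solution. It also shows that, in real codimension $d$, the optimal H\"older exponent for the super-potential of the volume measure is $1/(d+1)$.
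\end{abstract}

\maketitle

\noindent
{\bf Keywords:} Monge-Amp\`ere equation, generic submanifold, super-potential.

\tableofcontents

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$ with $\int_X\omega^n=1$. We write $\omega_\varphi:=dd^c\varphi+\omega$, where $dd^c=\frac i\pi\partial\bar\partial$. A function $\varphi\not\equiv-\infty$ is \emph{$\omega$-p.s.h.} if it differs locally from a p.s.h. function by a smooth one and $\omega_\varphi\ge0$. By an \emph{immersed $\mathcal C^2$ submanifold} we mean a real manifold $K$ with an injective $\mathcal C^2$ immersion into $X$. It is \emph{generic} if, for every $a\in K$, no complex hyperplane of $T_aX$ contains $T_aK$. Compact subsets and neighborhoods in $K$ refer to its manifold topology. We denote by $\vol_K$ the volume measure of a continuous Riemannian metric on $K$; any two such measures are comparable on compact sets. The purpose of this note is to give a short proof of the following theorem.

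\begin{theorem}\label{th_main}
Let $K$ be a generic immersed $\mathcal C^2$ submanifold of $X$ of real codimension $d>0$. Let $\mu=f\,\vol_K$ be a probability measure, where $f\in L^p(\vol_K)$ has compact support in $K$ and $1<p<\infty$. Then the equation
\begin{equation}\label{eq_MA}
(dd^c\varphi+\omega)^n=\mu
\end{equation}
has an $\omega$-p.s.h. solution which is H\"older continuous with every exponent
$$0<\alpha<\frac{2(p-1)}{(d+1)(n+1)p}\cdot$$
\end{theorem}

Vu \cite[Th. 1.1]{Vu} proved this for $K$ of class $\mathcal C^3$ and with $3d$ in place of $d+1$, and he noted that $\mathcal C^{2,\beta}$ regularity is enough. Since $d+1<3d$, Theorem \ref{th_main} contains his result. Recall that two bounded solutions of (\ref{eq_MA}) differ by a constant, see \cite{Dinew}.

Equation (\ref{eq_MA}) was solved by Yau \cite{Yau} for smooth volume forms. For measures with $L^p$ density on $X$, Ko{\l}odziej \cite{Ko98,Ko08} found a continuous solution and later showed that it is H\"older continuous; an explicit exponent is given in \cite{DDGHKZ}. Measures on real hypersurfaces were treated by Hiep \cite{Hiep}. Dinh and Nguy\^en \cite{DN} then gave a necessary and sufficient condition on $\mu$ for H\"older regularity, recalled below. The work in \cite{Vu} consists in verifying that condition on generic submanifolds. It uses families of analytic discs obtained from a Bishop equation, an interpolation inequality for currents on the disc, and a bound for the mass of $dd^c\varphi$ in thin tubes around $K$.

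Along the way we recover the exponential estimate of \cite[Cor. 1.2]{Vu}, now in class $\mathcal C^2$.

\begin{corollary}\label{cor_exp}
Let $K$ be as in Theorem \ref{th_main} and let $\tilde K\subset K$ be compact. There are constants $b,c>0$ such that $\int_{\tilde K}e^{-b\varphi}\,d\vol_K\le c$ for all $\omega$-p.s.h. functions $\varphi$ with $\sup_X\varphi=0$.
\end{corollary}

Berndtsson \cite{Be} gave another proof of exponential integrability on smooth generic submanifolds, which combines the mass bound in tubes with estimates for Newtonian potentials. His paper does not deal with equation (\ref{eq_MA}).

We now state the criterion of Dinh and Nguy\^en. Let $\Cc$ be the set of $\omega$-p.s.h. functions $\varphi$ with $\int_X\varphi\,\omega^n=0$. The norm of $L^1(X)$ is taken with respect to $\omega^n$.

\begin{definition}
The super-potential of a finite positive measure $\mu$ on $X$ is the function $\Uc(\varphi):=\int_X\varphi\,d\mu$ on $\Cc$. It is H\"older continuous with exponent $\beta\in(0,1]$ if it is finite and, for some constant $c$,
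$$|\Uc(\varphi_1)-\Uc(\varphi_2)|\le c\,\|\varphi_1-\varphi_2\|_{L^1(X)}^\beta\quad\text{for all }\varphi_1,\varphi_2\in\Cc.$$
\end{definition}

\begin{theorem}[{\cite[Th. 1.3 and its proof]{DN}}]\label{th_DN}
If the super-potential of a probability measure $\mu$ is H\"older continuous with exponent $\beta$, then (\ref{eq_MA}) has an $\omega$-p.s.h. solution which is H\"older continuous with every exponent $0<\alpha<2\beta/(n+1)$.
\end{theorem}

We use this general criterion exactly as it is used in \cite{Vu}. Everything that concerns $K$ is contained in the next statement, which we prove in full. In \cite[Th. 1.4]{Vu} it was obtained in class $\mathcal C^3$ for exponents less than $1/(3d)$.

\begin{theorem}\label{th_super}
Let $K$ be as in Theorem \ref{th_main}, let $\tilde K\subset K$ be compact and put $\nu:=\mathbf 1_{\tilde K}\vol_K$. Then $\omega$-p.s.h. functions are $\nu$-integrable, and there is a constant $c$ such that
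\begin{equation}\label{ine_super}
\|\varphi_1-\varphi_2\|_{L^1(\nu)}\le c\,\|\varphi_1-\varphi_2\|_{L^1(X)}^{1/(d+1)}\quad\text{for all }\varphi_1,\varphi_2\in\Cc.
\end{equation}
In particular, the super-potential of $\nu$ is H\"older continuous with exponent $1/(d+1)$.
\end{theorem}

This exponent is optimal whenever $\nu\ne0$, see Remark \ref{re_sharp}. We make no such claim for the exponent in Theorem \ref{th_main}.

Here is the idea of the proof. Let $\rho_1,\dots,\rho_d$ be local defining functions of $K$, cut off and multiplied by a small constant. The functions
$$u_r:=\sum_{j=1}^d\sqrt{\rho_j^2+r^2},\qquad 0<r\le1,$$
are $\omega$-p.s.h., and their Monge-Amp\`ere measures have density $O(r^{-d})$. Because $K$ is generic, these measures dominate a piece of $\vol_K$ in the limit $r\to0$. On the other hand, $u_r$ moves by only $O(r)$ on the way to that limit. By Stokes' formula, the integral of an $\omega$-p.s.h. function against $\omega_{u_r}^n$ also moves by only $O(r)$. So the left side of (\ref{ine_super}) is at most a constant times $r+r^{-d}\|\varphi_1-\varphi_2\|_{L^1(X)}$, and it remains to choose $r$.

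The ingredients have precedents. The model is the classical fact that $(dd^c\sum|\mathrm{Im}\,z_j|)^n$ is a multiple of Lebesgue measure on $\R^n\subset\C^n$. Convex functions of the $\rho_j$ serve as weights for the mass bound in tubes in \cite[Pro. 4.5]{Vu} and \cite[Sec. 2]{Be}; Vu traces that technique to Sibony \cite{Sibony}. Smoothing a H\"older potential and integrating by parts is the method of \cite[Pro. 4.1]{DN}. There the factors of the Monge-Amp\`ere product are smoothed one at a time, and the exponent decreases geometrically with their number. Our observation is that $\vol_K$ can be compared directly with the measures $\omega_{u_r}^n$, and that changing all the factors at once gives the sharp exponent. The use of $\max\{\varphi_1,\varphi_2\}$ in Section \ref{sec_estimates} and the passage to $L^p$ densities in Section \ref{sec_holder} follow \cite[Le. 3.3, Pro. 4.4, Cor. 4.5]{DN}.

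Section \ref{sec_potentials} studies the functions $u_r$, and Section \ref{sec_estimates} carries out the integration by parts. The results above are deduced in Section \ref{sec_holder}. The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to a positive constant which may depend on the fixed data, such as $X$, $\omega$, $K$, $\tilde K$ and the charts, but not on the parameters $r,s,t$ or on the functions being integrated.

\section{Monge-Amp\`ere measures concentrating on a generic submanifold}\label{sec_potentials}

Fix $a\in K$. Choose real $\mathcal C^2$ coordinates $(x,y)\in\R^{2n-d}\times\R^d$ on $X$, centered at $a$, in which $\{y=0\}$ is a neighborhood of $a$ in $K$.

Genericity is used only through the standard fact that $\bar\partial y_1,\dots,\bar\partial y_d$ are linearly independent over $\C$ at $a$. Indeed, if $\sum c_j\bar\partial y_j=0$ at $a$, then $\sum c_j\,dy_j$ is a $\C$-linear form on $T_aX$ which vanishes on $T_aK$. By genericity this form is zero, so all the $c_j$ are zero. Hence $d\le n$, and since $dy_j\wedge d^cy_j=\frac i\pi\partial y_j\wedge\bar\partial y_j$, the continuous form
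$$\Theta:=\Big(\sum_{j=1}^d dy_j\wedge d^cy_j\Big)^d\wedge\omega^{n-d}$$
is strictly positive at $a$. Fix $\delta\in(0,1)$ so small that the boxes
$$Q_s:=\{|x|\le\delta,\ |y_1|\le s,\dots,|y_d|\le s\},\qquad 0\le s\le\delta,$$
lie in the chart and $\Theta>0$ on $Q_\delta$. The set $K':=Q_0$ is a compact neighborhood of $a$ in $K$.

Let $\chi$ be a smooth function, compactly supported in the chart and equal to $1$ near $Q_\delta$. Define $\mathcal C^2$ functions on $X$ by $\rho_j:=\eta\chi y_j$, where the constant $\eta\in(0,1]$ is so small that
\begin{equation}\label{ine_rho}
-\frac{\omega}{2d}\le dd^c\rho_j\le\frac{\omega}{2d}\quad\text{on }X,\qquad 1\le j\le d.
\end{equation}
For $0<r\le1$, put
$$g_r(t):=\sqrt{t^2+r^2}\quad\text{and}\quad u_r:=\sum_{j=1}^d g_r(\rho_j).$$

\begin{proposition}\label{pro_ur}
The functions $u_r$ are $\mathcal C^2$ and $\omega$-p.s.h. on $X$. Moreover:

$(i)$ $|u_r-u_s|\lesssim r$ on $X$ for $0<s\le r\le1$;

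$(ii)$ $\omega_{u_r}^n\lesssim r^{-d}\omega^n$ on $X$ for $0<r\le1$;

$(iii)$ for every continuous function $\psi\ge0$ on $X$,
$$\int_{K'}\psi\,d\vol_K\lesssim\liminf_{s\to0}\int_X\psi\,\omega_{u_s}^n.$$
\end{proposition}

\begin{proof}
Property $(i)$ holds because $|t|\le g_r(t)\le|t|+r$. We also have $|g_r'|\le1$ and $g_r''(t)=r^2(t^2+r^2)^{-3/2}$, so that
$$0<g_r''\le\frac1r\ \text{ on }\R,\qquad g_r''\ge\frac1{3r}\ \text{ on }[-r,r].$$
The forms $\gamma_j:=d\rho_j\wedge d^c\rho_j$ are semi-positive and satisfy $\gamma_j\wedge\gamma_j=0$. Let $\gamma$ be their sum. The chain rule
$$dd^cu_r=\sum_j g_r'(\rho_j)\,dd^c\rho_j+\sum_j g_r''(\rho_j)\,\gamma_j$$
and (\ref{ine_rho}) give
\begin{equation}\label{ine_twosided}
\frac12\,\omega+\sum_j g_r''(\rho_j)\,\gamma_j\ \le\ \omega_{u_r}\ \le\ \frac32\,\omega+\frac1r\,\gamma.
\end{equation}
In particular, $u_r$ is $\omega$-p.s.h. Since $\gamma^{d+1}=0$ and $\gamma\lesssim\omega$, expanding the $n$-th power of the right side of (\ref{ine_twosided}) yields $(ii)$.

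Now let $0<s\le\delta$. On $Q_s$ we have $|\rho_j|\le s$, hence $\omega_{u_s}\ge\frac12\omega+\frac1{3s}\gamma$ by (\ref{ine_twosided}). Keeping one term of the $n$-th power, we get
$$\omega_{u_s}^n\gtrsim s^{-d}\gamma^d\wedge\omega^{n-d}=s^{-d}\eta^{2d}\,\Theta\gtrsim s^{-d}\,dx\,dy\quad\text{on }Q_s,$$
where $dx\,dy$ is Lebesgue measure in the chart. Therefore
$$\int_X\psi\,\omega_{u_s}^n\gtrsim\frac1{(2s)^d}\int_{Q_s}\psi\,dx\,dy\ \xrightarrow[s\to0]{}\ \int_{|x|\le\delta}\psi(x,0)\,dx.$$
As $dx$ and $\vol_K$ are comparable on $K'$, this proves $(iii)$.
\end{proof}

\section{Two estimates for $\omega$-p.s.h. functions}\label{sec_estimates}

The first estimate is a standard inequality of Chern-Levine-Nirenberg type.

\begin{lemma}\label{le_stokes}
Let $u,v,\varphi$ be $\omega$-p.s.h. functions, with $u$ and $v$ of class $\mathcal C^2$. Then
$$\Big|\int_X\varphi\,(\omega_u^n-\omega_v^n)\Big|\le2n\sup_X|u-v|.$$
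\end{lemma}

\begin{proof}
Put $S:=\sum_{k=0}^{n-1}\omega_u^k\wedge\omega_v^{n-1-k}$, so that $\omega_u^n-\omega_v^n=dd^c(u-v)\wedge S$. For arbitrary smooth real functions $u,v$, the form $S$ is closed and cohomologous to $n\omega^{n-1}$, and Stokes' formula gives
$$\int_X\varphi\,(\omega_u^n-\omega_v^n)=\int_X(u-v)\,(\omega_\varphi-\omega)\wedge S,\qquad\int_X\omega_\varphi\wedge S=\int_X\omega\wedge S=n.$$
These identities extend to $\mathcal C^2$ functions $u,v$ by approximation in the $\mathcal C^2$ norm, because $\varphi$ is integrable and $\omega_\varphi$ has measure coefficients. When $u,v$ are $\omega$-p.s.h., both $\omega_\varphi\wedge S$ and $\omega\wedge S$ are positive measures. Each has mass $n$, and the lemma follows.
\end{proof}

The second estimate is the heart of the matter. From now on, $\tilde K$ and $\nu$ are as in Theorem \ref{th_super}.

\begin{proposition}\label{pro_key}
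Every $\omega$-p.s.h. function is $\nu$-integrable. For all $\omega$-p.s.h. functions $\varphi_1,\varphi_2$ and all $r\in(0,1]$, we have
\begin{equation}\label{ine_key}
\|\varphi_1-\varphi_2\|_{L^1(\nu)}\lesssim r+r^{-d}\,\|\varphi_1-\varphi_2\|_{L^1(X)}.
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $\varphi_1,\varphi_2$ are continuous, and write
$$\psi:=|\varphi_1-\varphi_2|=2\max\{\varphi_1,\varphi_2\}-\varphi_1-\varphi_2.$$
Let $K'$ and $u_r$ be associated with a point $a\in K$ as in Section \ref{sec_potentials}. Apply Lemma \ref{le_stokes} to the three $\omega$-p.s.h. functions $\max\{\varphi_1,\varphi_2\}$, $\varphi_1$ and $\varphi_2$. Together with parts $(i)$ and $(ii)$ of Proposition \ref{pro_ur}, this gives, for $0<s\le r$,
$$\int_X\psi\,\omega_{u_s}^n\le8n\sup_X|u_r-u_s|+\int_X\psi\,\omega_{u_r}^n\lesssim r+r^{-d}\,\|\psi\|_{L^1(X)}.$$
Letting $s\to0$ and using part $(iii)$, we obtain the same bound for $\int_{K'}\psi\,d\vol_K$. Finitely many sets $K'$ cover $\tilde K$, so (\ref{ine_key}) holds for continuous functions.

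Any $\omega$-p.s.h. function is the pointwise limit of a decreasing sequence of smooth $\omega$-p.s.h. functions \cite{BK}, and such a sequence converges in $L^1(X)$. Apply (\ref{ine_key}) to the approximants of $\varphi_1$ and to the function $0$. Fatou's lemma shows that $\varphi_1$ is $\nu$-integrable, hence finite $\nu$-almost everywhere. The same is true of $\varphi_2$. A second application of Fatou's lemma, to the differences of the approximants, gives (\ref{ine_key}) in general.
\end{proof}

\section{H\"older continuity of super-potentials and of solutions}\label{sec_holder}

We use the uniform version of Skoda's theorem \cite{Skoda}, \cite[Pro. 2.1]{Tian}: there are constants $b_0,c_0>0$ such that
\begin{equation}\label{ine_skoda}
\int_Xe^{-b_0\varphi}\,\omega^n\le c_0\quad\text{for all $\omega$-p.s.h. $\varphi$ with }\sup_X\varphi=0.
\end{equation}
For $\varphi\in\Cc$ it implies
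\begin{equation}\label{ine_sup}
0\le\sup_X\varphi=\int_X\big(\sup_X\varphi-\varphi\big)\,\omega^n\le c_0/b_0.
\end{equation}
In particular, $\Cc$ is bounded in $L^1(X)$.

\begin{proof}[Proof of Theorem \ref{th_super}]
Let $\varphi_1,\varphi_2\in\Cc$ be distinct and put $\ell:=\|\varphi_1-\varphi_2\|_{L^1(X)}$, so that $0<\ell\lesssim1$. Taking $r:=\min\{1,\ell^{1/(d+1)}\}$ in (\ref{ine_key}) gives (\ref{ine_super}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_exp}]
Let $\sup_X\varphi=0$ and $t\ge0$. The function $\max\{\varphi,-t\}-\varphi$ is nonnegative and at most $b_0^{-1}e^{-b_0(\varphi+t)}$. By (\ref{ine_skoda}), its norm in $L^1(X)$ is $\lesssim e^{-b_0t}$. It exceeds $1$ on $\{\varphi<-t-1\}$. Hence (\ref{ine_key}), with $r:=e^{-b_0t/(d+1)}$, yields
$$\nu\{\varphi<-t-1\}\lesssim e^{-b_0t/(d+1)}.$$
Integrating in $t$ proves the corollary for any $0<b<b_0/(d+1)$.
\end{proof}

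\begin{proof}[Proof of Theorem \ref{th_main}]
Let $\tilde K$ be the support of $f$, so that $\mu=f\nu$. By Corollary \ref{cor_exp} and (\ref{ine_sup}), the set $\Cc$ is bounded in $L^m(\nu)$ for every finite $m\ge1$. In particular, the super-potential $\Uc$ of $\mu$ is finite.

Fix $0<\theta<1-1/p$ and define $m\in(1,\infty)$ by $\frac1p+\theta+\frac{1-\theta}m=1$. For $\varphi_1,\varphi_2\in\Cc$ and $\psi:=|\varphi_1-\varphi_2|$, H\"older's inequality and (\ref{ine_super}) give
$$|\Uc(\varphi_1)-\Uc(\varphi_2)|\le\int f\,\psi^\theta\,\psi^{1-\theta}\,d\nu\le\|f\|_{L^p(\nu)}\,\|\psi\|_{L^1(\nu)}^{\theta}\,\|\psi\|_{L^m(\nu)}^{1-\theta}\le C\,\|\psi\|_{L^1(X)}^{\theta/(d+1)},$$
with $C$ independent of $\varphi_1,\varphi_2$. By Theorem \ref{th_DN}, equation (\ref{eq_MA}) has a solution which is H\"older continuous with every exponent less than $\frac{2\theta}{(d+1)(n+1)}$. Up to a constant, this solution does not depend on $\theta$. Letting $\theta$ tend to $(p-1)/p$ gives the theorem.
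\end{proof}

\begin{remark}\label{re_sharp}
If $\nu\ne0$, its super-potential is not H\"older continuous with any exponent greater than $1/(d+1)$. To see this, choose $a\in K$ all of whose neighborhoods in $K$ have positive $\nu$-measure, and use the notation of Section \ref{sec_potentials}. The function $u_0:=\sum|\rho_j|$ is the uniform limit of the $u_r$, so $\omega_{u_0}\ge\omega/2$ by (\ref{ine_twosided}). Let $\kappa:X\to[0,1]$ be smooth, equal to $0$ near $a$ and to $1$ outside $Q_\delta$. For a small fixed $\epsilon>0$, the function $\varphi:=u_0+\epsilon\kappa$ is $\omega$-p.s.h. and vanishes on a neighborhood of $a$ in $K$.

For $0<r<\min\{\epsilon,\eta\delta\}$, the difference $\psi_r:=\max\{\varphi,r\}-\varphi$ takes values in $[0,r]$, equals $r$ on that neighborhood, and vanishes outside $Q_{r/\eta}$. Thus
$$\|\psi_r\|_{L^1(X)}\lesssim r^{d+1}\quad\text{and}\quad\int\psi_r\,d\nu\gtrsim r.$$
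Subtract from $\max\{\varphi,r\}$ and from $\varphi$ their mean values on $X$, which differ by $O(r^{d+1})$. For small $r$ we obtain two elements of $\Cc$ at distance $O(r^{d+1})$ in $L^1(X)$ at which the values of the super-potential differ by $\gtrsim r$.
\end{remark}

\end{document}
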